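# A short proof of stable phase retrieval for independent random variables, with a constant of optimal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdalla, de Dios Pont, Ramos and Taylor proved that the closed span of independent, centered, $L^2$-normalized real random variables does stable phase retrieval if all but one of their $L^1$ norms are bounded away from $0$ and $1$. We give a self-contained one-page proof. It applies the Cauchy–Schwarz inequality to three explicit test functions, one of which comes from a Riesz product. The resulting stability constant is optimal up to an absolute factor.

## 1. Introduction

A subspace of real $L^2$ does *stable phase retrieval* with constant $C$ if all of its elements $X,Y$ satisfy

$$
\min_{\sigma=\pm1}\|X-\sigma Y\|_2\le C\,\big\||X|-|Y|\big\|_2. \tag{1}
$$

**Theorem.** *Let $\xi_1,\xi_2,\dots$ be independent real random variables with $\mathbb E\xi_j=0$ and $\mathbb E\xi_j^2=1$. Suppose that*

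$$
\mathbb E|\xi_j|\ge A>0\quad(j\ge1),\qquad \mathbb E|\xi_j|\le B<1\quad(j\ge2).
$$

*Then (1) holds for all $X,Y$ in the closed span of the $\xi_j$ in $L^2$, with*

$$
C=\frac{32}{A^2}+\frac{4}{\sqrt{1-B}}. \tag{2}
$$

This contains the main theorem of [1, Theorem 1.2] at full strength. There, the first variable $\eta$ is an arbitrary centered variable of variance one, and $\delta\le\mathbb E|\xi_j|\le1-\delta$ for $j\ge2$. To recover that statement, take $\xi_1=\eta$, $A=\min(\delta,\mathbb E|\eta|)>0$ and $B=1-\delta$.

### Previous results

Calderbank, Daubechies, Freeman and Freeman [2] constructed the first infinite-dimensional subspaces of $L^2$ satisfying (1), by adding disjointly supported functions to independent random variables. As reported in [1], they also conjectured the qualitative form of the Theorem. Christ, Pineau and Taylor [3] treated spans of independent variables under additional assumptions, which require at least four moments.

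Abdalla, de Dios Pont, Ramos and Taylor [1] settled the conjecture. Their quantitative version [1, Theorem 6.1] has the same hypotheses as our Theorem and the constant

$$
2^{64}\max\big(A^{-10},\,A^{-8}(1-B)^{-1}\big).
$$

They give two proofs, which are the only earlier ones I know of. Both use the orthogonal reduction of Freeman, Oikhberg, Pineau and Taylor [4], an $L^1$ lower bound derived from Khintchine's inequality, and a decomposition of the coefficients into a head and a tail. The first proof handles the tail by compactness and infinitely divisible limit laws. The second uses a dichotomy and an anticoncentration estimate based on Sperner's theorem. Both need a separate case when $\xi_1$ is a Rademacher variable.

### What is new

1. **The proof.** It needs none of the tools just listed and no case analysis. It uses only independence and the Cauchy–Schwarz inequality.
2. **The constant.** The bound (2) is within a factor of $38$ of the best possible, for all $0<A\le B<1$ (Section 3).

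The main idea is as follows. In [1], bounded test functions estimate the coefficients of the quadratic form $X^2-Y^2$ one at a time. This controls only boundedly many coordinates, which is why the tail needs its own argument. We instead multiply one-variable test functions into a Riesz product with imaginary coefficients. This product is bounded independently of the number of variables, and its real part detects the whole off-diagonal part of the form at once. The exceptional variable $\xi_1$ is then handled by a choice of sign.

Several ingredients are borrowed, although no outside result is invoked. The reformulation in terms of $\min(|U|,|V|)$ is the "almost disjoint pairs" viewpoint of [4]. The splitting into constant, diagonal and off-diagonal parts appears in [3]. The functions $h_j$ below are a variant of the linear probes of [1, Lemma 2.2]. Riesz products with imaginary coefficients are a classical device for lacunary series, going back to Salem and Zygmund [5].

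## 2. Proof of the Theorem

Both sides of (1) are continuous on $L^2\times L^2$. We may therefore assume that $X$ and $Y$ are linear combinations of $\xi_1,\dots,\xi_n$. We may also assume that $X\ne\pm Y$. Put

$$
U=\frac{X-Y}{\|X-Y\|_2}=\sum_{j=1}^n u_j\xi_j,\qquad
V=\pm\frac{X+Y}{\|X+Y\|_2}=\sum_{j=1}^n v_j\xi_j,
$$

with the sign chosen so that $u_1v_1\le0$. The $\xi_j$ are orthonormal, so $u$ and $v$ are unit vectors in $\mathbb R^n$. Let

$$
\varepsilon=\big\|\min(|U|,|V|)\big\|_2 .
$$

Since

$$
\big||X|-|Y|\big|=\min(|X-Y|,|X+Y|)\ge\min(|U|,|V|)\cdot\min_{\sigma=\pm1}\|X-\sigma Y\|_2,
$$

it suffices to prove that $1\le C\varepsilon$.

Pointwise, $|UV|\le\min(|U|,|V|)\sqrt{U^2+V^2}$. Hence, by Cauchy–Schwarz, every bounded real random variable $W$ satisfies

$$
\big|\mathbb E[UVW]\big|\le\varepsilon\,\Big(\mathbb E\big[(U^2+V^2)W^2\big]\Big)^{1/2}\le\sqrt2\,\varepsilon\,\|W\|_\infty. \tag{3}
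$$

We make three choices of $W$.

**Step 1: the inner product.** Let $\rho=\langle u,v\rangle=\mathbb E[UV]$. Taking $W=1$ gives

$$
|\rho|\le\sqrt2\,\varepsilon. \tag{4}
$$

**Step 2: the diagonal.** Fix $j\ge2$ and put

$$
W=\frac{|\xi_j|-1}{|\xi_j|+1},\qquad d=\big\||\xi_j|-1\big\|_2=\sqrt{2-2\,\mathbb E|\xi_j|}\ \ge\sqrt{2(1-B)}.
$$

By independence,

$$
\mathbb E[UV\mid\xi_j]=\rho+u_jv_j(\xi_j^2-1),\qquad
\mathbb E[U^2\mid\xi_j]=1+u_j^2(\xi_j^2-1)\le(|\xi_j|+1)^2,
$$

and the last bound also holds for $V$. Thus the first inequality in (3) gives

$$
\big|\rho\,\mathbb EW+u_jv_j\,d^2\big|\le\sqrt2\,\varepsilon d .
$$

Using $|\mathbb EW|\le d$ and (4), we obtain

$$
|u_jv_j|\le\frac{2\sqrt2\,\varepsilon}{d}\le\frac{2\varepsilon}{\sqrt{1-B}}\qquad(j\ge2). \tag{5}
$$

**Step 3: the off-diagonal part.** For $1\le j\le n$, put

$$
h_j=\frac{A}{\mathbb E|\xi_j|}\Big(\mathbf 1_{\{\xi_j>0\}}-\mathbb P(\xi_j>0)\Big).
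$$

Then $|h_j|\le1$ and $\mathbb Eh_j=0$. Since $\xi_j$ is centered, $\mathbb E[\xi_j\mathbf 1_{\{\xi_j>0\}}]=\frac12\mathbb E|\xi_j|$, and so $\mathbb E[\xi_jh_j]=A/2$.

Given $w\in\mathbb R^n$ with Euclidean norm $|w|\le1$, form the Riesz product

$$
R=\prod_{j=1}^n(1+\mathrm i\,w_jh_j),\qquad \mathrm i=\sqrt{-1}.
$$

It satisfies $|R|^2\le\prod_j(1+w_j^2)\le e$. The $j$-th factor depends only on $\xi_j$ and has mean $1$, so independence gives

$$
\mathbb E[\xi_j^2R]=1+\mathrm i\,w_j\,\mathbb E[\xi_j^2h_j],\qquad
\mathbb E[\xi_j\xi_kR]=-\frac{A^2}{4}\,w_jw_k\quad(j\ne k).
$$

Take $W=1-\operatorname{Re}R$. Then $\mathbb E[\xi_j^2W]=0$ for every $j$, and $\mathbb E[\xi_j\xi_kW]=A^2w_jw_k/4$ for $j\ne k$. Hence, by (3),

$$
\sum_{j\ne k}u_jv_kw_jw_k=\frac4{A^2}\,\mathbb E[UVW]\le\frac{4\sqrt2\,(1+\sqrt e)}{A^2}\,\varepsilon\le\frac{15\,\varepsilon}{A^2}. \tag{6}
$$

**Conclusion.** Choose $w=(u+v)/|u+v|$, or $w=0$ if $u=-v$. Since $|u+v|^2=2+2\rho$, we have

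$$
\frac{1+\rho}{2}=\langle u,w\rangle\langle v,w\rangle
=u_1v_1w_1^2+\sum_{j\ge2}u_jv_jw_j^2+\sum_{j\ne k}u_jv_kw_jw_k .
$$

The first term on the right is at most $0$ by our choice of sign. The second is at most $2\varepsilon/\sqrt{1-B}$ by (5). The third is at most $15\varepsilon/A^2$ by (6). Together with (4) and $A\le\mathbb E|\xi_1|\le1$, this yields

$$
1\le\Big(\sqrt2+\frac{30}{A^2}+\frac4{\sqrt{1-B}}\Big)\varepsilon\le C\varepsilon. \qquad\blacksquare
$$

## 3. Sharpness

This section is not needed for the Theorem. It shows that the hypotheses are necessary and that the constant has the right order.

Let the $\xi_j$ be independent, centered and of variance one, and suppose that their span satisfies (1) with some constant $C$. For $j\ne k$, apply (1) to the pair $X=\xi_j$, $Y=\xi_k$, and then to the pair $X=(\xi_j+\xi_k)/2$, $Y=(\xi_j-\xi_k)/2$. This gives

$$
C^{-2}\le1-\mathbb E|\xi_j|\,\mathbb E|\xi_k|
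\qquad\text{and}\qquad
C^{-2}\le\mathbb E\min(\xi_j^2,\xi_k^2). \tag{7}
$$

These inequalities contain the known converse of the Theorem (see [1]). By the first, at most one index has $\mathbb E|\xi_j|>\sqrt{1-C^{-2}}$. By the second, $C^{-2}\le\mathbb E|\xi_j\xi_k|\le\mathbb E|\xi_j|$ for every $j$. So, after relabelling, the hypotheses of the Theorem hold. The same inequalities bound the best constant from below.

**Proposition.** *Let $0<A\le B<1$. Let $C^*$ be the least constant for which (1) holds on the closed span of every sequence satisfying the hypotheses of the Theorem. Then*

$$
\max\Big(\frac1{A^2},\frac1{\sqrt{2(1-B)}}\Big)\le C^*\le\frac{32}{A^2}+\frac4{\sqrt{1-B}}\le38\,C^*.
$$

*Proof.* The middle inequality is the Theorem. The last follows from the first, since $32+4\sqrt2<38$. It remains to prove the first.

For $0<a<1$, let $\zeta_a$ take each of the values $\pm1/a$ with probability $a^2/2$, and the value $0$ otherwise. Then $\mathbb E\zeta_a=0$, $\mathbb E\zeta_a^2=1$ and $\mathbb E|\zeta_a|=a$.

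If all the $\xi_j$ are independent copies of $\zeta_B$, the hypotheses hold. The first inequality in (7) then gives

$$
(C^*)^{-2}\le1-B^2\le2(1-B).
$$

Next, let $\xi_2,\xi_3,\dots$ be independent copies of $\zeta_A$, and fix $0<p<1$. Let $\xi_1$ be symmetric and independent of them, with $|\xi_1|=A$ with probability $1-p$ and $|\xi_1|=L$ with probability $p$. Here $L\ge1$ is determined by $(1-p)A^2+pL^2=1$. The hypotheses again hold. Since $\xi_2\ne0$ with probability $A^2$, the second inequality in (7) gives

$$
(C^*)^{-2}\le\mathbb E\min(\xi_1^2,\xi_2^2)\le A^2\big((1-p)A^2+pA^{-2}\big)\le A^4+p.
$$

Letting $p\to0$ gives $C^*\ge A^{-2}$. $\blacksquare$
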